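\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\advance\hoffset-20mm \advance\textwidth40mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\KK{{\mathbb K}}
\def\GG{{\mathbb G}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\mm{\mathfrak{m}}
\def\modd{{\rm mod}}
\def\Ann{{\rm Ann}}

\begin{document}
\sloppy

\title[Local algebras of modality one]
{Local algebras of modality one: The node and the cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I.~Arzhantsev and E.~Sharoyko classified the generically transitive $\GG_a^n$-actions of modality one on $\PP^n$ by listing the corresponding local algebras. We give a short self-contained proof of their theorem. A single dimension estimate forces an algebra of modality at most one to have two generators with $xy=0$ or $y^2=x^3$. The list is then read off from the ideals of the node and of the cusp.
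\end{abstract}

\maketitle

\section*{Introduction}

A projective space $\PP^n$ carries many actions of the vector group $\GG_a^n$ with an open orbit. B.~Hassett and Yu.~Tschinkel~\cite{HT} showed that these actions are encoded by local algebras of dimension $n+1$, and that only one of them has finitely many orbits. Next in complexity come the actions of modality one, whose orbits vary in one-parameter families. They were classified by I.~Arzhantsev and E.~Sharoyko \cite[Theorem~3.1]{AS}. The answer consists of six series of algebras and two further algebras.

The difficult part of this result is that the list is complete. The proof in~\cite{AS} runs through five normal forms of the algebra modulo the cube of its maximal ideal and determines all the relations in each case. The fifth case branches into three further levels of subcases. Several changes of variables are constructed coefficient by coefficient, some of them in order to identify additional series with algebras found before. We know of no other proof of completeness. The survey~\cite{AZ} quotes the list, and the recent paper of V.~Konyshev~\cite{Ko} takes it as a starting point.

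Our aim is to show that it suffices to find \emph{one} relation. We prove that an algebra has modality at most one if and only if it is a quotient of the node $\KK[[x,y]]/(xy)$ or of the cusp $\KK[[x,y]]/(y^2-x^3)$. The relation comes from completing squares and from the fact that an operator with square zero on a space of dimension at most three has rank at most one (Lemma~\ref{key}). The remaining relations form an ideal of the node or of the cusp, and these ideals are easy to list.

Let us indicate what is borrowed. The ideals of the node are described by Z.~Ran \cite[Theorem~1]{Ra}. Those of the cusp are also well known; see, for example,~\cite{Le}. The substitution $x=t^2$, $y=t^3$ is used in \cite[Section~3]{Ko} to study the ideals of the algebras $C_a$ from the list. Completing the square is the classical way to recognize a node or a cusp~\cite{AGV}, and generators like those chosen at the start of Lemma~\ref{key} occur in the theory of almost stretched algebras~\cite{EV}. Our two estimates of modality develop arguments from~\cite{AS}, as explained where they appear. All the statements that we need from these sources are proved below.

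Section~\ref{sec1} fixes the terminology, and Section~\ref{sec2} contains the two estimates. The classification is stated and proved in Section~\ref{sec3} (Theorem~\ref{main}). In the last section we comment on the result of~\cite{AS} about degrees of hypersurfaces.

\smallskip

Throughout, $\KK$ is an algebraically closed field of characteristic zero.

\section{Local algebras and actions on projective spaces}
\label{sec1}

By a \emph{local algebra} we mean a finite-dimensional commutative associative unital $\KK$-algebra $R$ with a unique maximal ideal $\mm$. Thus $R=\KK\oplus\mm$, the ideal $\mm$ is nilpotent, and any generators of $\mm$ generate the algebra $R$. The ideal $\Ann(\mm)$ is the \emph{socle} of $R$. Two elements are \emph{associated} if they differ by an invertible factor. By the binomial series, an invertible element of $R$ or of $\KK[[t]]$ has roots of all orders.

Let $\dim R=n+1$. The group $G=1+\mm=\exp(\mm)$ is isomorphic to $\GG_a^n$ and acts on $\PP(R)=\PP^n$ by multiplication, with an open orbit. This construction is a bijection from isomorphism classes of local algebras of dimension $n+1$ to equivalence classes of generically transitive $\GG_a^n$-actions on $\PP^n$ \cite[Proposition~2.15]{HT}. We need this fact only to express the result in terms of actions. Two points $[f]$ and $[g]$ lie in the same orbit exactly when $f$ and $g$ are associated.

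The \emph{modality} of the action, and of the algebra $R$, is
$$
\modd(R)=\max_Y\Bigl(\dim Y-\max_{z\in Y}\dim Gz\Bigr),
$$
where $Y$ runs over the irreducible $G$-invariant subvarieties of $\PP(R)$.

\section{Two estimates of modality}
\label{sec2}

The first estimate extends the inequality $\modd(R)\ge\dim\mm^i/\mm^{i+1}-1$ of \cite[Section~2]{AS}.

\begin{lemma}\label{lower}
For any ideals $I$ and $J$ of a local algebra $R$ one has
$$
\modd(R)\ \ge\ \dim J/IJ-\dim R/I.
$$
\end{lemma}

\begin{proof}
We may assume $J\ne0$ and take $Y=\PP(J)$. The orbit of a point $[f]\in Y$ lies in $\PP(Rf)$, and
$\dim Rf\le\dim R/I+\dim If\le\dim R/I+\dim IJ$.
\end{proof}

\begin{corollary}\label{zero}
One has $\modd(R)=0$ if and only if the ideal $\mm$ is principal.
\end{corollary}

\begin{proof}
If $\mm=(x)$, then every element is associated with a power of $x$, so there are finitely many orbits. Otherwise $\dim\mm/\mm^2\ge2$, and we apply Lemma~\ref{lower} with $I=J=\mm$.
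\end{proof}

The second estimate is the criterion by which modality is bounded in \cite[Section~3]{AS}.

\begin{lemma}\label{upper}
Let $V_1,\dots,V_r\subseteq R$ be subspaces of dimension at most two such that every element of $\mm$ is associated with an element of some $V_i$. Then $\modd(R)\le1$.
\end{lemma}

\begin{proof}
Put $V_0=\KK$, so that every orbit meets some $\PP(V_i)$. Let $Y$ be an invariant subvariety whose orbits have dimension at most $e$, and let $C=Y\cap\bigcup_i\PP(V_i)$. Then $\dim C\le1$. The constructible set $\{(c,gc) : c\in C,\ g\in G\}$ has dimension at most $e+1$, since its fibres over $C$ are orbits. The second projection maps it onto $Y$, so $\dim Y\le e+1$.
\end{proof}

\section{Classification of algebras of modality one}
\label{sec3}

\begin{theorem}[{\cite[Theorem~3.1]{AS}}]\label{main}
A local algebra has modality one if and only if it is isomorphic to one of the algebras
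\begin{align*}
A_{a,b}&=\KK[x,y]/(x^{a+1},\,y^{b+1},\,xy), && a\ge b\ge1;\\
B_{a,b}&=\KK[x,y]/(xy,\,x^a-y^b), && a\ge b\ge2;\\
C_a&=\KK[x,y]/(x^{a+1},\,y^2-x^3), && a\ge3;\\
C_a^1&=\KK[x,y]/(x^{a+1},\,y^2-x^3,\,x^ay), && a\ge3;\\
C_a^2&=\KK[x,y]/(x^{a+1},\,y^2-x^3,\,x^{a-1}y), && a\ge3;\\
C_a^3&=\KK[x,y]/(y^2-x^3,\,x^{a-2}y), && a\ge4;\\
D&=\KK[x,y]/(x^3,\,y^2);\\
E&=\KK[x,y]/(x^3,\,y^2,\,x^2y).
\end{align*}
No two algebras in this list are isomorphic.
\end{theorem}

Call a local algebra \emph{nodal} if $\mm=(x,y)$ for some $x,y$ with $xy=0$, and \emph{cuspidal} if $\mm=(x,y)$ for some $x,y$ with $y^2=x^3$. The generating set need not be minimal. We first describe these two classes.

\begin{lemma}\label{node}
A nodal algebra has modality at most one. The nodal algebras with non-principal maximal ideal are exactly the algebras $A_{a,b}$ and $B_{a,b}$ of Theorem~\ref{main}, and no two of these are isomorphic.
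\end{lemma}

\begin{proof}
Since $xy=0$, every element of $\mm$ can be written as
\begin{equation}\label{factor}
\alpha x^i(1+xp)+\beta y^j(1+yq)=(\alpha x^i+\beta y^j)(1+xp+yq),
\end{equation}
where $\alpha,\beta\in\KK$, $i,j\ge1$ and $p,q\in R$. So Lemma~\ref{upper} applies to the finitely many subspaces $\langle x^i,y^j\rangle$.

Suppose that $\mm$ is not principal. Let $a$ and $b$ be the largest exponents with $x^a\ne0$ and $y^b\ne0$, say $a\ge b\ge1$. Then $R=A_{a,b}/I$, where $x^a,y^b\notin I$. By~\eqref{factor}, applied in $A_{a,b}$, a nonzero element of $I$ is associated with some $\alpha x^i+\beta y^j$, where $i\le a$ and $j\le b$. Here $\alpha\beta\ne0$, because $x^i,y^j\notin I$. Multiplying by $x$ and by $y$, we get $x^{i+1},y^{j+1}\in I$, whence $i=a$ and $j=b$. Thus $I$ is either zero or a line spanned by $\alpha x^a+\beta y^b$ with $\alpha\beta\ne0$. In the latter case $b\ge2$, as $\mm$ is not principal, and rescaling $x$ gives $R\cong B_{a,b}$.

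Conversely, $A_{a,b}$ and $B_{a,b}$ are nodal with $\dim\mm/\mm^2=2$. Their socles are $\langle x^a,y^b\rangle$ and $\langle x^a\rangle$, which separates the two series. Their dimensions are $a+b+1$ and $a+b$, and in both cases $a$ is the largest exponent with $\mm^a\ne0$. So the algebra determines $a$ and $b$.
\end{proof}

Put $S=\KK[[t]]$ and $\OO=\KK\oplus t^2S$. The substitution $x=t^2$, $y=t^3$ identifies $\KK[[x,y]]/(y^2-x^3)$ with $\OO$. Hence the cuspidal algebras are the quotients of $\OO$ by nonzero proper ideals. For $k\ge2$ set
$$
P_k=\OO/t^k\OO,\qquad Q_k=\OO/t^kS=\OO/(t^k,t^{k+1}).
$$
Since $x^i=t^{2i}$ and $x^iy=t^{2i+3}$, the last six entries of Theorem~\ref{main} are just the algebras $P_k$ and $Q_k$ with $k\ge6$, each taken once:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 & k=6 & k=2a+1,\ a\ge3 & k=2a+2,\ a\ge3\\ \hline
P_k & D & C^3_{a+1} & C_a\\
Q_k & E & C^2_a & C^1_a
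\end{array}
$$

\begin{lemma}\label{cusp}
A cuspidal algebra has modality at most one. The cuspidal algebras that are not nodal are exactly $P_k$ and $Q_k$ with $k\ge6$. Their maximal ideals are not principal, and no two of these algebras are isomorphic.
\end{lemma}

\begin{proof}
Let $R=\OO/I$. If $f\in\OO$ has order $i\ge2$ in $t$, then
\begin{equation}\label{principal}
f\OO=\KK f+ft^2S=\KK f\oplus t^{i+2}S.
\end{equation}
So $f$ and its truncation $\alpha t^i+\beta t^{i+1}$ generate the same ideal of the domain $\OO$, and hence are associated. Thus Lemma~\ref{upper} applies to the images in $R$ of the planes $\langle t^i,t^{i+1}\rangle$, only finitely many of which are nonzero.

Choose $f\in I$ of the smallest order $k$. Then $f=s^k$ for a series $s$ of order one. As $S=\KK[[s]]$ and $\OO=\KK\oplus s^2S$, we may replace $t$ by $s$. Now $t^k\OO\subseteq I\subseteq t^kS$, and $t^k\OO$ has codimension one in $t^kS$ by~\eqref{principal}. Therefore $R\cong P_k$ or $R\cong Q_k$.

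If $k=2$, $3$ or $5$, then $xy=t^5$ vanishes in $R$. If $k=4$, then $(x+y)(x-y)=t^4-t^6$ vanishes in $R$. So $R$ is nodal for $k\le5$. If $k\ge6$, then $\mm/\mm^2=t^2S/t^4S$ is two-dimensional. Any two generators of $\mm$ are then represented by series of order at most three, one of which has order two. Their product has order at most five and does not lie in $I$. So $R$ is not nodal.

Finally, $P_k$ has the basis $1,t^2,\dots,t^{k-1},t^{k+1}$ and the socle $\langle t^{k+1}\rangle$, while $Q_k$ has the basis $1,t^2,\dots,t^{k-1}$ and the socle $\langle t^{k-2},t^{k-1}\rangle$, where $k\ge6$. The dimensions of the algebra and of its socle distinguish all of them.
\end{proof}

It remains to see that nothing else occurs. The ideal $J$ in the next proof is suggested by \cite[Section~3]{AS}, where its projectivization is used to show that the particular algebra $\KK[x,y]/(x^4,y^2,x^2y)$ has modality greater than one.

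\begin{lemma}\label{key}
A local algebra of modality at most one is nodal or cuspidal.
\end{lemma}

\begin{proof}
Lemma~\ref{lower} with $I=\mm$ gives $\dim\mm/\mm^2\le2$ and $\dim\mm^2/\mm^3\le2$. So $\mm=(x,y)$, and some nontrivial linear combination of $x^2,xy,y^2$ lies in $\mm^3$. After a linear change of $x$ and $y$, its coefficient at $y^2$ is nonzero. Then $\mm^2=x\mm+\mm^3$, and $\mm^2=x\mm$ by Nakayama's lemma. Write $y^2=2gxy+hx^2$ with $g,h\in R$. Replacing $y$ by $y-gx$, we obtain
$$
y^2=\delta x^2,\qquad\delta\in R.
$$
If $\delta$ is invertible, then $\delta=\varepsilon^2$. The generators $y+\varepsilon x$ and $y-\varepsilon x$ of $\mm$ have zero product, and $R$ is nodal.

Now let $\delta\in\mm$ and put $J=(x^2,y)$. Since $\mm=\KK x+J$, there is $\lambda\in\KK$ with
\begin{equation}\label{cong}
y^2-\lambda x^3\in x^2J.
\end{equation}
Suppose that~\eqref{cong} holds for some $\lambda\ne0$, say $y^2=\lambda x^3+px^4+2qx^2y$ with $p,q\in R$. Then $(y-qx^2)^2=ux^3$, where $u=\lambda+(p+q^2)x$ is invertible. The generators $x'=ux$ and $y'=u(y-qx^2)$ of $\mm$ satisfy $(y')^2=(x')^3$, and $R$ is cuspidal.

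Otherwise~\eqref{cong} holds for $\lambda=0$ only, that is, $y^2\in x^2J$ and $x^3\notin x^2J$. In particular, $J^2=x^2J$. Lemma~\ref{lower} with $I=J$ gives
$$
\dim J/x^2J\ \le\ 1+\dim R/J\ \le\ 3.
$$
Multiplication by $x$ on $J/x^2J$ has square zero, and hence has rank at most one. Its image contains the class of $xy$ and the nonzero class of $x^3$. Therefore $xy\in\KK x^3+x^2J$, so $xy=x^2w$ for some $w\in R$. The generators $x$ and $y-xw$ of $\mm$ have zero product, and $R$ is nodal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{node}--\ref{key}, one has $\modd(R)\le1$ if and only if $R$ is nodal or cuspidal. By Corollary~\ref{zero}, the modality equals one precisely when, in addition, $\mm$ is not principal. The nodal algebras with this property are listed without repetition in Lemma~\ref{node}, and the non-nodal ones in Lemma~\ref{cusp}.
\end{proof}

The number of actions found in~\cite{AS} follows at once.

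\begin{corollary}
Up to equivalence, $\PP^n$ carries $1$, $2$ and $4$ generically transitive $\GG_a^n$-actions of modality one for $n=2$, $3$ and $4$ respectively, and $n+1$ such actions for $n\ge5$.
\end{corollary}

\begin{proof}
In dimension $n+1$ there are $\lfloor n/2\rfloor$ algebras $A_{a,b}$ and $\lfloor(n-1)/2\rfloor$ algebras $B_{a,b}$, so $n-1$ in total. To these we add $Q_{n+2}$ if $n\ge4$ and $P_{n+1}$ if $n\ge5$.
\end{proof}

\section{Concluding remarks}

Besides the classification, the paper~\cite{AS} computes the degree of a hypersurface with a $\GG_a^n$-action. Let $U\subset\mm$ be a hyperplane generating the algebra $R$, and let $d$ be the largest exponent with $\mm^d\not\subseteq U$. By \cite[Theorem~5.1]{AS}, the closure of $\exp(U)$ in $\PP(R)$ has degree $d$. For this result a short proof is already available through the logarithmic equation of \cite[Section~2.2]{AZ}. We recall it for completeness, with no claim of novelty.

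Let $\pi$ be a linear form on $\mm$ with kernel $U$. In the affine chart $\{1+z : z\in\mm\}$ the set $\exp(U)$ is the zero set of the polynomial
$$
F(z)=\pi(\ln(1+z))=\sum_{i=1}^d\frac{(-1)^{i-1}}{i}\,\pi(z^i).
$$
The map $z\mapsto\ln(1+z)$ is a polynomial automorphism of $\mm$, so $F$ is irreducible. By polarization, the powers $z^d$ span $\mm^d$, so the form $\pi(z^d)$ is nonzero. Thus $F$, and with it the hypersurface, has degree $d$.

\end{document}
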